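\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\hxs}{\mathfrak s}
\newcommand{\hxt}{\mathfrak t}
\newcommand{\hxu}{\mathfrak u}
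\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Vec}{\operatorname{Vec}}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}
\title{Fusion categories of global dimension $mp$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m$ be a fixed integer, or more generally a fixed algebraic integer. We show that for every sufficiently large prime $p$, a fusion category of global dimension $mp$ is Morita equivalent to a $G$-extension of $\Vec_{\Z_p}^\omega\boxtimes\cD$, where $G$ is cyclic or dihedral and $\dim(\cD)=m/|G|$. No braiding, pivotal structure or integrality is assumed.
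\end{abstract}

\section{Introduction}
All fusion categories below are defined over $\C$. The letter $p$ denotes a prime, $\Z_r:=\Z/r$ and $\zeta_r:=e^{2\pi i/r}$.

The global dimension of a fusion category is the analogue of the order of a finite group, and only finitely many fusion categories have a given global dimension \cite{Ostrik}. The classification of groups by order begins with Sylow's theorem: if $p>m$, a group of order $mp$ has a normal subgroup of order $p$, so it is built from $\Z_p$ and a group of order $m$. The group-theoretic proofs do not carry over to fusion categories. Moreover, an integer global dimension says little about the dimensions of objects. For example, the product $\mathrm{Fib}\boxtimes\mathrm{Fib}^\sigma$ of the Fibonacci category and its Galois conjugate has global dimension $5$.

Classification by global dimension has therefore proceeded one shape of integer at a time. Small dimensions are treated in \cite{Ostrik,Yu2022}, pre-modular categories of prime dimension in \cite{Schopieray}, and non-simple modular categories of dimension $p^2$ in \cite{Yu2023}. Recently Yu \cite{Yu2026} classified pre-modular categories of global dimension $2p$ for $p>5$. Meng, Schopieray and Yu \cite{MSY} then proved that $\mathrm{Fib}\boxtimes\mathrm{Fib}^\sigma$ is the only non-pointed fusion category of prime global dimension. Thus dimension $mp$ is understood for $m=1$, and for $m=2$ in the presence of a ribbon structure. We prove an analogue of Sylow's theorem for every $m$ and for arbitrary fusion categories.

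\begin{theorem}\label{main}
For every algebraic integer $m$ there is a constant $p_0(m)$ with the following property. Let $p>p_0(m)$ be a prime and let $\cC$ be a fusion category of global dimension $mp$. Then $\cC$ is Morita equivalent to a $G$-extension of $\Vec_{\Z_p}^\omega\boxtimes\cD$, where $\omega\in H^3(\Z_p,\C^\times)$, $G$ is a subgroup of the dihedral group of order $2(p-1)$, and $\cD$ is a fusion category of global dimension $m/|G|$.
\end{theorem}

Conversely, every category of this form has global dimension $mp$. Since $\cD$ belongs to a finite list independent of $p$, the classification in dimension $mp$ is reduced to extension theory, up to finitely many exceptions for each $m$. Exceptions do occur: besides $\mathrm{Fib}\boxtimes\mathrm{Fib}^\sigma$, there is the product of the Haagerup category and its Galois conjugate, of dimension $9\cdot13$. Our proof gives no explicit value for $p_0(m)$, so it does not recover the sharp thresholds of \cite{MSY,Yu2026}.

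As in \cite{MSY,Yu2026}, we compare upper bounds coming from the congruence representation of $\SL_2(\Z)$ with lower bounds for cyclotomic integers. For general $m$ these bounds alone give no contradiction. We combine them with congruences modelled on Brauer's theory of blocks of defect one \cite{Brauer}, with the exponential sum estimate of Bourgain, Glibichuk and Konyagin \cite{BGK}, and with Habegger's theorem on rational points near definable sets \cite{Habegger}.

Section~\ref{prelim} collects facts on Drinfeld centers, blocks and cyclotomic integers. In Section~\ref{spherical} we show that the orbit of the unit object under the inertia group at $p$ either has bounded size or has size $p-1$. Section~\ref{free} excludes the second case. Theorem~\ref{main} and its consequences are proved in Section~\ref{general}.

\section{Preliminaries}\label{prelim}
We refer to \cite{DGNO,EGNO,ENO} for the general theory of fusion categories.

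\subsection{The Drinfeld center of a spherical fusion category}\label{center}
Let $\cC$ be a spherical fusion category of global dimension $n$. Its center $\cZ$ is modular of dimension $n^2$. We write $\cO$ for the set of simple objects of $\cZ$, $d_Y$ and $\theta_Y$ for their dimensions and twists, and $(S,T)$ for the modular data. Put $s=S/n$, $t=T$ and $R=\Gr(\cZ)$. Matrices act on $R\otimes\C$, which has the orthonormal basis $[Y]$, $Y\in\cO$.

Each $d_W$ is a totally real algebraic integer dividing $n$. The characters of $R$ are $\chi_W(Y)=S_{YW}/d_W$, and the primitive idempotent of $\chi_W$ is $n^{-2}d_W\sum_Y\overline{S_{YW}}[Y]$. If $N_x$ denotes multiplication by $x$, then $sN_xs^{-1}=\diag(\chi_W(x))$.

Let $N$ be a multiple of $\ord(T)$. Sending $\hxs=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ to $s$ and $\hxt=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ to $t$ defines a unitary representation $\rho$ of $\SL_2(\Z_N)$ with entries in $\Q(\zeta_N)$ \cite{NS}. If $\sigma_a(\zeta_N)=\zeta_N^a$, then $G_a:=\sigma_a(s)s^{-1}=\rho(\diag(a,a^{-1}))$ is a signed permutation matrix \cite{DLN}. Checking on generators gives
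\begin{equation}\label{galois}
\sigma_a(\rho(g))=\rho\bigl(\diag(a,1)\,g\,\diag(a,1)^{-1}\bigr).
\end{equation}
With $\hxu=\hxs\hxt\hxs^{-1}=\hxs^{-1}\hxt\hxs$ we have
\begin{equation}\label{relations}
\hxt\hxu\hxt=\hxu\hxt\hxu=\hxs^{-1},\qquad \hxs\hxt\hxs=\hxt^{-1}\hxs\hxt^{-1}.
\end{equation}
For a prime $r\mid N$, let $N_r$ be the $r$-part of $N$. Let $s_r,t_r$ be the images under $\rho$ of the components of $\hxs,\hxt$ in the direct factor $\SL_2(\Z_{N_r})$. Then $s=\prod_rs_r$, and $t_r$ is diagonal with entries the $r$-parts $\theta_{Y,r}$ of the twists. The matrix $s_r^{-1}=t_r(st_rs^{-1})t_r$ is symmetric.

Let $I:\cC\to\cZ$ be the induction functor, and write $\ell=[I(\one)]=\sum_{W\in\cL}\ell_W[W]$ with $\ell_W>0$. By \cite[Theorems 2.5 and 2.13]{Ostrik2015}, the objects $W\in\cL$ correspond bijectively to the irreducible representations $E$ of $\Gr(\cC)\otimes\C$, in such a way that $R$ acts on $E$ through $\chi_W$. Moreover
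\[
\theta_W=1,\qquad \ell_W=\dim E,\qquad d_W=n/f_E,
\]
where $f_E$ is the formal codegree. In particular, $\cL$ is Galois stable and $d_W$ is totally positive for $W\in\cL$. The coefficient of $\one$ in an element of $\Gr(\cC)$ is given by the form $\sum_E\tr_E/f_E$. Applying this form to the images of objects of $\cZ$ gives $s\ell=\ell$. Hence $\sum\ell_Wd_W=n$, and $\ell$ is fixed by all of $\SL_2(\Z_N)$.

We denote by $\Phi\in\cL$ the object with $\chi_\Phi=\FPdim$. Then $d_\Phi=n/\FPdim(\cC)\le1$.

\subsection{Blocks}
Let $\fr$ be a prime of $\Q(\zeta_N)$ above $r\mid N$, and let $O_\fr$ be the completed ring of integers. Two objects $X,Y\in\cO$ lie in the same \emph{$\fr$-block} if $\chi_X\equiv\chi_Y\pmod\fr$. The sum of the primitive idempotents belonging to a block lies in $R\otimes O_\fr$. The next lemma is modelled on Frobenius' divisibility theorem and Brauer's second main theorem for finite groups.

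\begin{lemma}\label{blocks}
\textup{(1)} The matrices $st^{N_r}s^{-1}$ and $(ss_r^{-1})^{\pm1}$ have entries in $O_\fr$.

\textup{(2)} If $(s_r)_{XY}\ne0$, then $X$ and $Y$ lie in the same $\fr$-block.
\end{lemma}
\begin{proof}
We apply the generalized Frobenius--Schur indicators of \cite[Sections 2 and 5]{NS} to the spherical category $\cZ$, whose center is $\cZ\boxtimes\cZ^{\mathrm{rev}}$; see also \cite{BJT}. For $X,Y\in\cO$, an object $w$ and $q\ge1$, there is a rotation operator $\Theta$ on $\operatorname{Hom}(X\otimes Y^*,w^{\otimes q})$. Its $q$-th power is the scalar $\theta_Y/\theta_X$, and the traces of all its powers lie in $\Q(\zeta_N)$. For $Y=\one$, its trace is the $X$-coordinate of
\[
\nu(w):=s\,t^qN_wt^{-q}s[\one].
\]

(1) Let $q$ be a power of $r$ with $N_r\mid q$ and $q\equiv1\pmod{N/N_r}$. Then $t':=t^q=tt_r^{-1}$, and the $q$-th power map is the identity on $O_\fr/\fr$. Take $Y=\one$. In characteristic $r$, all eigenvalues of $\Theta$ reduce to the unique $q$-th root of $\theta_X^{-1}$. Hence $\nu(w)\equiv t'^{-1}w^q\pmod\fr$. Both sides are $O_\fr$-linear modulo $\fr$, so this congruence holds for all $w\in R\otimes O_\fr$.

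Define $x$ by $\chi_W(x)=t'_{WW}$. Then $x^q=x$ and $N_x=u':=st's^{-1}$. By \eqref{relations},
\[
\nu(x)=u't'u'^{-1}[\one]=t'^{-1}u'[\one]=t'^{-1}x.
\]
If $x\notin R\otimes O_\fr$, choose $c\in\fr$ such that $cx$ is integral and nonzero modulo $\fr$. Then $(cx)^q=c^{q-1}(cx)$ vanishes modulo $\fr$ while $\nu(cx)$ does not, a contradiction. So $u'$ is integral. Hence so are $st^{N_r}s^{-1}=u'^{N_r}$ and $(ss_r^{-1})^{-1}=t'u't'$, and the latter has finite order.

(2) Suppose $\theta_{X,r}\neq\theta_{Y,r}$, and let $q\ge N_r$ be a power of $r$. The eigenvalues of $\Theta$ are roots of unity of order divisible by $rq$, so their degrees over $\Q(\zeta_N)$ are divisible by $q/N_r$. The characteristic polynomial of $\Theta$ is defined over $\Q(\zeta_N)$, so its degree $(N_w^q)_{XY}$ is divisible by $q/N_r$.

Let $\epsilon$ be a block idempotent. Expand $\epsilon=\epsilon^q$ as a sum over words of length $q$ in $\cO$, and group the words by cyclic rotation. A class of $j$ words contributes $jc\,w^{q/j}$ for some $c\in O_\fr$ and some object $w$. Therefore $(N_\epsilon)_{XY}\in(q/N_r)O_\fr$ for every $q$, and so $(N_\epsilon)_{XY}=0$. Thus $N_\epsilon$ commutes with $t_r$. The diagonal projection $sN_\epsilon s^{-1}$ then commutes with $st_rs^{-1}$ and with $t_r$, hence with $s_r$.
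\end{proof}

\subsection{Cyclotomic integers}
From now on $m$ is fixed and $n=mp$. Implied constants in $\ll$, $\gg$ and $O(\cdot)$ depend only on $m$, and \emph{$p$ is always assumed to be sufficiently large in terms of $m$}.

We may assume that $m$ is a totally positive cyclotomic integer, since otherwise no category exists. The order of $T$ divides $n^6$ \cite{Etingof}. So there is an integer $M$, divisible by $m$ and depending only on $m$, such that $m\in K:=\Q(\zeta_M)$ and we can take $N=p^bM$ with $b\ge1$. Put
\[
\zeta=\zeta_p,\qquad L=K(\zeta),\qquad \Gamma=\Gal(\Q(\zeta_N)/K)=\Z_{p^b}^\times .
\]
For $x\in\Q(\zeta_N)$, let $\av x\in K$ be its average over $\Gamma$, and let $x^\circ=x-\av x$. Let $\|x\|^2$ be the average of $|\tau(x)|^2$ over $\tau\in\Gal(\Q(\zeta_N)/\Q)$. Then $\|x\|^2=\|\av x\|^2+\|x^\circ\|^2$. A nonzero algebraic integer has $\|x\|\ge1$, and only $O(1)$ elements of the ring of integers $O_K$ have $\|x\|\ll1$.

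We write $x\equiv y$, without a modulus, for congruence modulo \emph{every} prime above $p$. Since $p$ is unramified in $K$,
\begin{equation}\label{small}
x\in O_K,\quad x\equiv0,\quad \|x\|<p\quad\Longrightarrow\quad x=0.
\end{equation}
The next lemma is a form of Cassels' mean square identity \cite{Cassels}; compare the trace bounds in \cite{MSY,Yu2026}.

\begin{lemma}\label{cassels}
\textup{(1)} If $x\in O_L$ is fixed by a subgroup $H\subseteq\Z_p^\times$, then $x=c_0+\sum_{j\ne0}c_j\zeta^j$, where the $c_j\in O_K$ are constant on the cosets of $H$ and $\sum_{j\neq0}\|c_j\|^2\le2\|x^\circ\|^2$. In particular, $\|x^\circ\|^2\ge|H|/2$ if $x\notin K$.

\textup{(2)} For every $x\in\Z[\zeta_N]$ there is $y\in O_K$ with $x\equiv y$ and $\|y\|\ll\|x\|^2$.
\end{lemma}
\begin{proof}
(1) Write $x=\sum_{j\ne0}b_j\zeta^j$ with $b_j\in O_K$. The $b_j$ are constant on cosets of $H$. Parseval's identity gives $\|x^\circ\|^2=\frac{p}{2(p-1)^2}\sum_{i,j}\|b_j-b_i\|^2$. Choose $i$ minimizing $\sum_j\|b_j-b_i\|^2$, and put $c_0=-b_i$ and $c_j=b_j-b_i$.

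(2) For $x\in O_L$ take $y=\sum_jc_j$, and use $\|c_j\|\le\|c_j\|^2$ and $\av x=c_0-\frac1{p-1}\sum_{j\ne0}c_j$. In general, $x=\sum_{0\le i<p^{b-1}}x_i\zeta_{p^b}^i$ with $x_i\in O_L$, and then $x\equiv\sum x_i$ and $\|x\|^2=\sum\|x_i\|^2$.
\end{proof}

If $x\in O_L$ and $\|x^\circ\|\ll1$, the expansion in (1) has $O(1)$ nonzero terms, and it is the only such expansion. We call its $c_j$ the \emph{coefficients} of $x$. In this case
\[
\av x=c_0+O(1/p),\qquad \|x^\circ\|^2=\sum_{j\ne0}\|c_j\|^2+O(1/p).
\]

The last lemma of this section is used only in Section~\ref{free}.

\begin{lemma}\label{diophantine}
Let $Q,Q'\in O_L\setminus\{0\}$ satisfy $\|Q\|,\|Q'\|\ll1$, and suppose both have constant coefficient zero. There is $\lambda\ll1$ such that the pairs $(u,v)\in(\Z_p^\times)^2$ with $|\sigma_u(Q)+\sigma_v(Q')|<p^{-\lambda}$ lie on $O(p^{1/4})$ lines through the origin.
\end{lemma}
\begin{proof}
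Fix $a_0,\dots,a_l\in\C^\times$, and let $X=\{x\in[0,1]^l: a_0+\sum_ja_je^{2\pi ix_j}=0\}$. Let $X^{\mathrm{alg}}$ be the union of the connected semi-algebraic subsets of $X$ of positive dimension. The set $X$ is closed and definable in the polynomially bounded structure $\mathbb R_{\mathrm{an}}$. By \cite[Theorem 2]{Habegger}, there is $\vartheta>0$ such that for $\kappa\ge1/\vartheta$, all but $O(p^{1/8})$ rational points of height at most $p$ within $p^{-\kappa}$ of $X$ lie within $p^{-\vartheta\kappa}$ of $X^{\mathrm{alg}}$.

Exponentials of algebraic functions with non-constant pairwise differences are linearly independent \cite{Ax}. So along a non-constant analytic semi-algebraic arc in $X$, the constant terms of the sum add up to zero. Hence a proper nonempty subsum vanishes at each point of $X^{\mathrm{alg}}$. By the \L ojasiewicz inequality we obtain the following. For each $\mu$ there is $\lambda$ such that, for all but $O(p^{1/8})$ tuples $x\in\Z_p^l$ with $|a_0+\sum a_j\zeta^{x_j}|<p^{-\lambda}$, some proper nonempty subsum has absolute value less than $p^{-\mu}$.

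The coefficients of $Q$ and $Q'$ lie in a fixed finite set. By induction on the number of terms, for each $\mu>0$ there are $\lambda$ and a set $\Sigma\subseteq\Z_p$ of size $O(p^{1/8})$ with the following property. If $|\sigma_u(Q)+\sigma_v(Q')|<p^{-\lambda}$, then the terms of this sum can be partitioned into parts, such that each part has sum less than $p^{-\mu}$ in absolute value and has all differences of exponents in $\Sigma$. The exponents here are $iu$ and $jv$, where $i$ and $j$ are exponents of $Q$ and $Q'$.

No part has just one term. By Baker's theorem \cite{Baker}, for fixed algebraic $\gamma$ there is $C$ with $|\gamma-\zeta^x|\ge p^{-C}$ for all $x\ne0$. So for large $\mu$, the exponents in a part with two terms are equal. This forces $iu=jv$, which is one of $O(1)$ lines.

Now suppose all parts have at least three terms. If some part mixes terms of $Q$ and $Q'$, it contains two terms of one kind and one of the other. Otherwise some part contains two terms of $Q$ and another contains two terms of $Q'$. In both cases two independent linear forms in $(u,v)$, taken from a list of $O(1)$ forms, have values in $\Sigma$. This leaves $O(p^{1/4})$ pairs.
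\end{proof}

\section{Spherical fusion categories of global dimension $mp$}\label{spherical}
In this section and the next, $\cC$ is spherical of global dimension $n=mp$. Put
\[
A=ps_p,\qquad A'=m\,ss_p^{-1},\qquad\text{so that}\qquad S=AA'=A'A .
\]
By \eqref{galois}, $A$ is defined over $\Q(\zeta_{p^b})$ and $A'$ over $K$. By Lemma~\ref{blocks}(1), $A'^{\pm1}$ is integral at $p$. Also $s_p^{\pm1}$ is integral at every prime $r\neq p$: if $r\mid M$ then $t_p$ is a power of $t^{N_r}$, and otherwise $s$ itself is integral at $r$. Since $S$ is integral, it follows that \emph{$A$ has entries in $\Z[\zeta_{p^b}]$ and $A'$ has entries in $O_K$}.

Fix a prime $\fp$ above $p$. The row $(A_{WY}/d_W)_Y$ equals $(\chi_W(Y))_YA'^{-1}$. So it is integral at all primes above $p$, and
\begin{equation}\label{rows}
A_{WY}/d_W\equiv A_{W'Y}/d_{W'}\pmod\fp\qquad\text{if $W,W'$ lie in the same $\fp$-block.}
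\end{equation}

For $a\in\Gamma$ write $G_a^{-1}[W]=\varepsilon_a(W)[aW]$. By \eqref{galois}, $\sigma_a(A)=G_aA=AG_a^{-1}$, and likewise for $S$. Thus
\[
\sigma_a(S_{YW})=\varepsilon_a(W)S_{Y,aW},\qquad \sigma_a(A_{YW})=\varepsilon_a(W)A_{Y,aW}.
\]
For $W\in\cL$, total positivity gives $\varepsilon_a(W)=1$. In particular, the objects $X_a:=a\one$ satisfy
\begin{equation}\label{Xa}
d_{X_a}=1,\qquad \chi_W(X_a)=\sigma_a(d_W)/d_W .
\end{equation}

We call $W$ \emph{twisted} if $\theta_{W,p}\ne1$, and \emph{untwisted} otherwise. We call $W$ \emph{tame} if it is fixed by the Sylow $p$-subgroup of $\Gamma$. That subgroup has odd order, so it then fixes the vector $[W]$, and all $S_{YW}$ and $A_{YW}$ lie in $L$. For tame $W$, let $H_W\subseteq\Z_p^\times$ be its stabilizer, let $e_W=|H_W|$, and let $h_W=(p-1)/e_W$ be the size of its orbit. For $W=\one$ we write $H,e,h$. Finally, let $B$ be the $\fp$-block of $\one$.

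The following lemma produces a neighbor of $\one$ in a Brauer tree. Its proof is the standard conductor argument for symmetric orders; see \cite{Plesken}.

\begin{lemma}\label{brauer}
All objects of $\cL$ are tame. There is $J\in\cL\cap B$, outside the orbit of $\one$, such that $h+h_Jd_J\equiv0\pmod\fp$.
\end{lemma}
\begin{proof}
Let $F$ be the completion of the maximal unramified extension of $\Q_p$. Let $O_F$ be its ring of integers, $k$ its residue field, and $v$ the valuation with $v(p)=1$. Embed $\overline\Q$ in $\overline F$ compatibly with $\fp$. The order $\Lambda=\Gr(\cC)\otimes O_F$ is self-dual for the trace form $\varphi=\sum_E\tr_E/f_E$.

Finite extensions of $F$ have trivial Brauer group. Hence $\Lambda\otimes F=\prod_WM_{\ell_W}(F_W)$, where $W$ runs over the $\Gamma$-orbits in $\cL$ and $F_W\subseteq F(\zeta_{p^b})$ is the fixed field of the stabilizer of $W$. Choose a maximal order $\Omega=\prod\Omega_W$ containing $\Lambda$. Its dual is
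\[
\Omega^\#=\prod_W(n/d_W)\,\mathfrak D_W^{-1}\,\Omega_W\subseteq\Lambda\subseteq\Omega,
\]
where $\mathfrak D_W$ is the different of $F_W/F$. Therefore $v(\mathfrak D_W)\le1-v(d_W)$. If $W$ were not tame, $F_W$ would contain the subextension of degree $p$ of $F(\zeta_{p^2})$, whose different has valuation $2-2/p>1$. So $W$ is tame and $v(\mathfrak D_W)=1-1/h_W$.

It follows that $\bar\Omega=\Omega/\Omega^\#$ is the product of the algebras $M_{\ell_W}(k)$ over those $W$ with $v(d_W)=0$. The subalgebra $\bar\Lambda=\Lambda/\Omega^\#$ is its own orthogonal complement for the reduction $\sum_Wh_Wd_W\tr_W$ of $n\varphi$.

Choose a primitive idempotent $\epsilon\in\bar\Lambda$ with nonzero component at $W=\one$, and let $r_W$ be the ranks of its components. Then $r_\one=1$. The local algebra $\epsilon\bar\Lambda\epsilon$ is its own orthogonal complement in $\prod M_{r_W}(k)$, so it has dimension $\frac12\sum r_W^2$. Its radical has codimension one and can be put in strictly triangular form. Hence
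\[
\tfrac12\sum r_W^2\le1+\tfrac12\sum r_W(r_W-1),
\]
that is, $\sum r_W\le2$. Also $\sum r_Wh_Wd_W=0$ in $k$, because $\epsilon$ is orthogonal to itself. So there is exactly one further orbit $J$ with $r_J=1$, and it satisfies the congruence. Finally, a central element has a single eigenvalue on the local algebra $\epsilon\bar\Lambda\epsilon$. Applying this to the image of $R$ gives $J\in B$.
\end{proof}

\begin{lemma}\label{principal}
For each $W\in B$ there is $\delta_W\in\Z$, prime to $p$, such that $d_W\equiv\delta_W$ and $S_{WY}\equiv d_Wd_Y$ for all $Y\in\cO$. In particular $d_W$ divides $m$, and $B$ does not depend on $\fp$.
\end{lemma}
\begin{proof}
Since $\one$ is tame, $d_W\in L$. Its valuation at $\fp$ is $j/(p-1)$ with $0\le j\le p-1$. By \eqref{Xa}, $a^j\equiv\sigma_a(d_W)/d_W\equiv1\pmod\fp$ for all $a$, so $j$ is $0$ or $p-1$. If $j=p-1$, the primitive idempotent of $\chi_W$ is $\fp$-integral. Then $W$ is alone in its block, so $W=\one$, which is absurd. Thus $j=0$.

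By \eqref{rows}, $A_{WY}\equiv d_WA_{\one Y}\pmod\fp$. Some $A_{\one Y}$ is a unit at $\fp$, because $S_{\one\one}=1$. The ring $\Z[\zeta_{p^b}]$ has a unique prime above $p$, with residue field $\Z_p$. Hence there is $\delta_W\in\Z$, prime to $p$, with $A_{WY}\equiv\delta_WA_{\one Y}$ for all $Y$, modulo every prime above $p$. Multiplying by $A'$ gives $S_{WY}\equiv\delta_Wd_Y$, and the assertions follow.
\end{proof}

The congruence of Lemma~\ref{brauer} therefore holds modulo all primes above $p$. The number $h_J\av{d_J}$ is the sum of the dimensions in the orbit of $J$, and $\sum\ell_Wd_W=mp$. We conclude that
\begin{equation}\label{neighbor}
h+h_J\av{d_J}=p\beta,\qquad\text{with $\beta\in O_K$ totally positive and $\|\beta\|\ll1$.}
\end{equation}

We next need three estimates. The second is a matrix version of the Gauss sum bound in \cite[Section 5]{MSY}.

\begin{lemma}\label{estimates}
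The following inequalities hold:
\begin{align}
\sum_{W\ \mathrm{tame,\ untwisted}}|S_{YW}|^2&\le2n^2/p&&\text{for twisted }Y,\label{E1}\\
\sum_{Y\ \mathrm{untwisted}}|S_{YW}^\circ|^2&\le n^2/p&&\text{for untwisted }W,\label{E2}\\
\sum_{Y}|\av{S_{YW}}|^2&\le n^2/h_W&&\text{for tame }W.\label{E3}
\end{align}
They also hold with $(A,p)$ in place of $(S,n)$, and with $\|\cdot\|$ and $\|n\|$ in place of $|\cdot|$ and $n$.
\end{lemma}
\begin{proof}
Let $\omega=\zeta_{p^b}$, let $\Pi_j$ be the projection onto the $\omega^j$-eigenspace of $t_p$, and let $P$ be the average of the $G_a$ over $\Gamma$. The projection $P$ commutes with $s_p$ and $\Pi_0$. The unitary matrix $ss_p^{-1}$ commutes with $s_p$, $\Pi_j$ and $G_a$, so it suffices to estimate $s_p$. Inequality \eqref{E3} follows from $|P[W]|^2\le1/h_W$.

For a unit $y\in\Z_{p^b}$, a computation in $\SL_2(\Z_{p^b})$ gives $s_p^{-1}t_p^ys_p=t_p^{-1/y}s_pG_{-y}t_p^{-1/y}$. Let $x$ be fixed by $t_p$. We expand $\Pi_j=p^{-b}\sum_y\omega^{-jy}t_p^y$ and bound the terms with $p\mid y$ trivially. This gives
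\begin{equation}\label{bruhat}
|\Pi_js_px|^2\le\frac{|x|^2}p+\frac1{p^b}\Bigl|\sum_{y\in\Gamma}\omega^{-jy}(s_pG_{-y}x,x)\Bigr|.
\end{equation}
If $j=0$ and $Px=0$, the sum vanishes, so $|\Pi_0s_px|^2\le|x|^2/p$. Taking $x=[W]-P[W]$ proves \eqref{E2}.

Now let $j\ne0$ and let $x$ lie in the span of the tame untwisted objects. Then $G_yx$ depends only on $y$ modulo $p$, so the sum in \eqref{bruhat} vanishes unless $j=p^{b-1}j'$. In that case it equals $p^{b-1}(s_pDx,x)$, where $D=\sum_{y\in\Z_p^\times}\zeta^{-j'y}G_{-y}$. Write $x=Px+x_1$. The eigenvalues of $D$ are Gauss sums, so $DPx=-Px$ and $|Dx_1|=\sqrt p\,|x_1|$. The case $j=0$, applied to $Dx_1$, gives
\[
|(s_pDx,x)|\le|Px|^2+|\Pi_0s_pDx_1|\,|x_1|\le|x|^2 .
\]
Thus $|\Pi_js_px|^2\le2|x|^2/p$, which implies \eqref{E1}. The versions with $\|\cdot\|$ follow by averaging over the Galois conjugates of $\cC$.
\end{proof}

\begin{lemma}\label{count}
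If $W\in\cL$ and $h_W\ge4\|m\|^2$, then $B$ contains $\gg p^2/e_W$ twisted objects.
\end{lemma}
\begin{proof}
Let $\epsilon_B$ be the idempotent of $B$. The totally positive algebraic integer $\sum_{Y\in B}|S_{YW}|^2$ is $n^2$ times the coefficient of $\one$ in $\epsilon_B[W][W^*]$. Since $\epsilon_B$ is integral at every prime above $p$, this number is divisible by $p^2$. Hence $\sum_{Y\in B}\|S_{YW}\|^2\ge p^2$. By \eqref{E2} and \eqref{E3}, the untwisted $Y$ contribute at most $p^2/2$. By \eqref{E1}, summed over the orbit of $W$, each twisted $Y$ contributes $O(e_W)$.
\end{proof}

We apply \eqref{E2} and \eqref{E3} to the entries of $S$ between the orbits of $\one$ and $J$. This gives
\begin{equation}\label{dJ}
\|d_J^\circ\|^2\ll e,\qquad h_J\|d_J^\circ\|^2\ll p,\qquad h_J\|\av{d_J}\|^2\ll pe .
\end{equation}

\begin{proposition}\label{largee}
If $e>p^{1/4}$, then $h\ll1$ and $|B|\gg p^2$.
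\end{proposition}
\begin{proof}
Here $h<p^{3/4}$, and $\beta$ in \eqref{neighbor} lies in a fixed finite set. So every conjugate of $\av{d_J}$ is bounded above and below by positive constant multiples of $e_J$. On the other hand $d_J$ divides $m$, so some conjugate of $d_J$ is $O(1)$.

Suppose $d_J\notin K$. Since $H$ fixes $d_J$, Lemma~\ref{cassels} gives $\|d_J^\circ\|^2\ge e/2$, and then \eqref{dJ} gives $e_J\gg e$. By the same lemma and \eqref{dJ}, $d_J$ is an element of $O_K$ plus a combination of $O(1)$ periods $\sum_{g\in H}\zeta^{jg}$, $j\neq0$, with bounded coefficients. By \cite{BGK}, there is $\delta>0$ such that the periods of any subgroup of order $e>p^{1/4}$ are $O(ep^{-\delta})$. So all conjugates of $d_J^\circ$ are $o(e)$, and all conjugates of $d_J$ are $\gg e$. This is a contradiction.

Thus $d_J=\av{d_J}$, and therefore $e_J\ll1$ and $\|d_J\|\ll1$. Multiplying \eqref{neighbor} by $e_J$ gives $e_Jh\equiv d_J$. By \eqref{small} this is an equality, so $h\ll1$. Lemma~\ref{count} with $W=J$ gives $|B|\gg p^2$.
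\end{proof}

\begin{proposition}\label{smalle}
If $e\le p^{1/4}$, then $e=1$.
\end{proposition}
\begin{proof}
We first show that $e\ll1$. By Lemma~\ref{count} there are $\gg p^2/e$ twisted objects $Y\in B$, and by \eqref{E1} they satisfy $\|d_Y\|^2\ll e$. Expand $d_Y$ as in Lemma~\ref{cassels}. Then $\sum_{j\ne0}c_j=e\gamma_Y$ with $\gamma_Y\in O_K$ and $\|\gamma_Y\|\ll1$. If $c_0\ne0$ then $\|\av{d_Y}\|\ge1/2$, and by \eqref{E3} this happens for only $O(pe)$ objects.

So there is a set $B'\subseteq B$ of $\gg p^2/e$ objects with $d_Y\equiv e\gamma_Y$, and $\gamma_Y\neq0$ by Lemma~\ref{principal}. Fix $Y\in B'$. Since $s$ is unitary, some $Y'\in B'$ has $\|S_{YY'}\|^2\ll e$. By Lemmas~\ref{principal} and~\ref{cassels}(2),
\[
e^2\gamma_Y\gamma_{Y'}\equiv S_{YY'}\equiv y\qquad\text{for some $y\in O_K$ with $\|y\|\ll e$.}
\]
As $e^2\le p^{1/2}$, \eqref{small} gives $e^2\gamma_Y\gamma_{Y'}=y$. Hence $e\ll1$.

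Now suppose $e>1$. Then $e\beta\ne1$, and \eqref{neighbor} gives $eh_J\av{d_J}=p(e\beta-1)+1$. So $h_J\|\av{d_J}\|\gg p$. Comparing with \eqref{dJ}, we get $e_J\ll1$ and $\|d_J\|\ll1$. Let $c_j$ be the coefficients of $d_J$. Multiplying \eqref{neighbor} by $ee_J$ gives $ed_J+e_J\equiv0$, so $\sum_jc_j=-e_J/e$ by \eqref{small}.

By Dirichlet's approximation theorem there is $a\in\Z_p^\times$ such that $\zeta^{aj}=1+o(1)$ for each of the $O(1)$ exponents $j$ of $d_J$. Then $\sigma_a(d_J)=-e_J/e+o(1)<0$, which contradicts total positivity.
\end{proof}

\section{The case $h=p-1$}\label{free}
Throughout this section we assume $e=1$, and we derive a contradiction. The arguments above cannot do this, since \eqref{neighbor} has the solution $h=p-1$, $h_J=d_J=1$. We use the blocks at the primes dividing $M$ instead.

Write $A'[\one]=\sum_Uz_U[U]$, so that $d_Y=\sum_UA_{YU}z_U$. Let $\cN=\{W\in\cL:d_W\notin K\}$. Let $\cW$ be the union of the orbits of $\one$, of the objects in $\cN$, and of the objects $U$ with $z_U\ne0$.

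\begin{lemma}
The set $\cW$ consists of $O(1)$ orbits of tame untwisted objects $U$, all with $e_U\ll1$. Moreover $\|z_U\|\ll1$, and $\|d_W^\circ\|\ll1$ for $W\in\cN$.
\end{lemma}
\begin{proof}
All Galois conjugates of $A'/m$ are unitary. So each row and column of $A'$ has $O(1)$ nonzero entries, all bounded. Also $A'$ commutes with $t_p$ and with $G_a$ for $a\in\Gamma$. Hence the objects $U$ with $z_U\ne0$ are untwisted. The Sylow $p$-subgroup of $\Gamma$ permutes these $O(1)$ objects, so it fixes them. The group $H_U$ preserves the support of the row of $U$, which contains $\one$, and it acts freely on the orbit of $\one$. So $e_U\ll1$.

For $W\in\cN$, inequality \eqref{E2} summed over the orbit of $\one$ gives $\|d_W^\circ\|\ll1$, and Lemma~\ref{cassels} gives $\|d_W^\circ\|^2\ge e_W/2$. So $e_W\ll1$, and each orbit in $\cN$ contributes at least $(p-1)/2$ to \eqref{E2} for the column of $\one$. Hence there are $O(1)$ such orbits.
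\end{proof}

Let $U\in\cW$ and $Y\in\cO$. Summing \eqref{E1} or \eqref{E2} over the orbit of $U$ gives $\|A_{YU}^\circ\|\ll1$. Let $c_j(Y,U)\in\Z$ be the coefficients of $A_{YU}$. The action of $H_U$ shows that
\[
A_{YU}=c_0(Y,U)+\sum_{j\in\Z_p^\times/H_U}c_j(Y,U)\,\sigma_j(\eta_U),\qquad\text{where }\eta_U=\sum_{g\in H_U}\varepsilon_g(U)\zeta^g .
\]
Put $w(Y,U)=\sum_{j\in\Z_p^\times/H_U}c_j(Y,U)^2$. This integer depends on $U$ only through its orbit, and $h_U\|A^\circ_{YU}\|^2=p\,w(Y,U)+O(1)$. With $U$ running over representatives of the orbits in $\cW$, Lemma~\ref{estimates} gives:
\begin{itemize}
\item[(a)] If $Y$ is twisted, then $\sum_Uw(Y,U)\le2$. If equality holds, all $c_0(Y,U)$ vanish.
\item[(b)] If $Y$ is untwisted, then $\sum_Uw(Y,U)\le1$.
\end{itemize}

With $a$ running over representatives of $\Z_p^\times/H_U$, define
\[
q_U=\sum_a\varepsilon_a(U)z_{aU},\qquad Q_U=\sum_a\varepsilon_a(U)z_{aU}\,\sigma_a(\eta_U).
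\]
The constant coefficient of $Q_U$ is zero, and its other coefficients are the numbers $z_{aU}$, up to sign. We have
\begin{equation}\label{dY}
d_Y=\sum_U\Bigl(c_0(Y,U)\,q_U+\sum_{j\in\Z_p^\times/H_U}c_j(Y,U)\,\sigma_j(Q_U)\Bigr).
\end{equation}

\begin{lemma}\label{pairs}
Let $W,U\in\cW$ with $w(W,U)\ne0$.

\textup{(1)} For all but $O(p^{3/2})$ pairs $(u,v)\in(\Z_p^\times)^2$ there is a twisted $Y$ with $c_u(Y,W)c_v(Y,U)\ne0$.

\textup{(2)} $A_{WU'}=0$ for every $U'\in\cW$ outside the orbits of $W$ and $U$.
\end{lemma}
\begin{proof}
(1) By \eqref{relations}, $At_pA=p\,t_p^{-1}At_p^{-1}$. Multiply by $G_a$ on the left and by $G_{a'}^{-1}$ on the right. Since $W$ and $U$ are untwisted, we obtain
\[
\sum_Y\sigma_a(A_{YW})\,\theta_{Y,p}\,\sigma_{a'}(A_{YU})=p\,\sigma_{aa'}(A_{WU})\qquad(a,a'\in\Z_p^\times).
\]
The left side is the Fourier transform at $(a,a')$ of the function $\Psi(u,v)=\sum_Yc_u(Y,W)c_v(Y,U)\theta_{Y,p}$ on $\Z_p^2$. Put $\psi(x)=\sum_{j\ne0}c_j(W,U)\zeta^{-x/j}$. The right side is the Fourier transform of $\psi(uv)+p\,c_0(W,U)\delta_{u,0}\delta_{v,0}$. The two transforms agree off the coordinate axes, so there are functions $g_1,g_2$ with
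\[
\Psi(u,v)=\psi(uv)+g_1(u)+g_2(v)\qquad(u,v\ne0).
\]

By (b), the exponents of $\psi(x)$ form a single coset of $H_U$ for $x\neq0$. If $\Psi$ vanishes on $\{u,u'\}\times\{v,v'\}$, then $\psi(uv)+\psi(u'v')=\psi(u'v)+\psi(uv')$. So one of $u'/u$, $v'/v$ and $u'v'/(uv)$ lies in $H_U$. Thus two rows $u,u'$ with $u'/u\notin H_U$ have at most $2e_U$ common zeros.

If $k_v$ is the number of zeros in column $v$, it follows that $\sum k_v^2\ll p^2$, and hence $\sum k_v\ll p^{3/2}$. Finally, by \eqref{E2} only $O(p)$ untwisted $Y$ have $A_{YW}\notin\Z$, and each of them accounts for $O(1)$ pairs.

(2) By (1) we can choose a twisted $Y$ with $A_{YW}\ne0$ for which the orbits of $W$ and $U$ already contribute $2$ to the sum in (a). If $U=aW$, this requires choosing $v\notin auH_W$. Then $A_{YU'}=0$. By Lemma~\ref{blocks}(2), $Y$ and $W$ lie in the same $\fp$-block, so $A_{WU'}\in\fp$ by \eqref{rows}. But $A_{WU'}$ is a rational integer by (b), and it is $O(1)$ by \eqref{E3} summed over the orbit of $W$. Hence it is zero.
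\end{proof}

The next proof estimates the norm of a sparse polynomial at a root of unity by passing to a polynomial of degree $o(p)$, as in \cite{DH}. The two independent parameters in Lemma~\ref{pairs}(1) let us avoid very small conjugates.

\begin{lemma}\label{rigid}
Let $W\in\cN$, and let $\fr$ be a prime above a prime divisor of $M$. Then $\chi_W(X_a)\not\equiv1\pmod\fr$ for some $a\in\Gamma$.
\end{lemma}
\begin{proof}
Suppose not. Then $v_\fr(\sigma_a(d_W)-d_W)>v_\fr(d_W)$ for all $a$. Let $c_j$ be the coefficients of $d_W$, and choose $i\ne0$ with $c_i=0$. For $j\ne0$ we have
\[
pc_j=\sum_{a\in\Z_p^\times}(\sigma_a(d_W)-d_W)(\zeta^{-aj}-\zeta^{-ai}).
\]
Hence $v_\fr(c_j)>v_\fr(d_W)=v_\fr(c_0)$ for all $j\ne0$.

Since $d_W\notin K$, equation \eqref{dY} and (b) show that there is a unique orbit $U$ with $w(W,U)\neq0$, and that $d_W=c_0\pm\sigma_j(Q_U)$ for some $j$, with $Q_U\ne0$. By Lemma~\ref{pairs}(2), $c_0\in\Z q_W+\Z q_U$. Therefore $W$ and $U$ lie in different orbits, and
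\begin{equation}\label{content}
\text{some coefficient of $Q_W$ has smaller $\fr$-valuation than every coefficient of $Q_U$.}
\end{equation}

For all but $O(p^{3/2})$ pairs $(u,v)$, Lemma~\ref{pairs}(1), (a) and \eqref{dY} provide an object $Y$ with
\[
A_{YW}=\pm\sigma_u(\eta_W),\qquad d_Y=\pm\sigma_u(Q_W)\pm\sigma_v(Q_U).
\]
Apply Lemma~\ref{diophantine} to all choices of signs and all conjugates of the coefficients. After discarding $O(p^{1/4})$ lines, we may assume that every conjugate of $d_Y$ has absolute value at least $p^{-\lambda}$, and that the two summands have no exponent in common.

Represent exponents by their least absolute residues. Let $l\ll1$ bound the number of terms of $Q_W$ and of $Q_U$, and put $\delta=p^{-1/(4l(l+2))}$. By the pigeonhole principle, there are $\gg\delta^lp$ values of $v$ for which all exponents of $\sigma_v(Q_U)$ are at most $\delta p$ in absolute value. For all but $O(\delta^{l+1}p)$ of these $v$, some exponent exceeds $\delta^{l+1}p$ in absolute value. Likewise, there are $\gg\delta^{l(l+1)}p$ values of $u$ for which all exponents of $\sigma_u(Q_W)$ are at most $\delta^{l+1}p$ in absolute value. This gives $\gg p^{7/4}$ pairs, so one of them has not been discarded.

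For that pair, $d_Y=f(\zeta^{\pm1})$ for a Laurent polynomial $f$ over $O_K$. It has no constant term, it has at most $2\delta p$ nonzero roots, and its leading coefficient $\alpha$ is a coefficient of $\pm Q_U$. The derivative of $f$ is $O(p)$ within distance $1/p$ of the unit circle. So every root $\xi$ has distance $\gg p^{-\lambda-1}$ from all primitive $p$-th roots of unity, and therefore $|1+\xi+\dots+\xi^{p-1}|\ge p^{-O(1)}$. The same holds for the conjugates of $f$. Taking resultants with $1+x+\dots+x^{p-1}$ gives
\begin{equation}\label{norm}
|N_{L/\Q}(d_Y)|\ge|N_{K/\Q}(\alpha)|^{p-1}\exp(-o(p)).
\end{equation}

On the other hand, $d_Y$ is prime to $p$, since $A_{YW}/d_Y$ is integral at $p$ and $A_{YW}\equiv\pm e_W$. By \eqref{Xa}, the ideal $(d_Y)$ is $\Gamma$-stable. As $L/K$ is unramified outside $p$, we get $(d_Y)=\mathfrak cO_L$ for an ideal $\mathfrak c$ of $O_K$. The elements $\zeta^j$, $j\ne0$, form an $O_K$-basis of $O_L$, so $\mathfrak c$ is generated by the coefficients of $f$. By \eqref{content}, $|N_{K/\Q}(\alpha)|\ge2N(\mathfrak c)$. Since $|N_{L/\Q}(d_Y)|=N(\mathfrak c)^{p-1}$, this contradicts \eqref{norm}.
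\end{proof}

\begin{proposition}\label{notfree}
The case $e=1$ does not occur.
\end{proposition}
\begin{proof}
We claim that $A_{\one\one}$ is a nonzero rational integer. If $w(\one,\one)\ne0$, then Lemma~\ref{pairs}(2) and \eqref{dY} give $1=c_0(\one,\one)q_\one\pm\sigma_j(Q_\one)$. This forces $Q_\one=0$, hence $q_\one=0$, which is absurd. So $A_{\one\one}\in\Z$. Choose $Y$ with $A_{Y\one}\notin\fp$. Then $Y\in B$ by Lemma~\ref{blocks}(2), and $A_{Y\one}\equiv d_YA_{\one\one}\pmod\fp$ by \eqref{rows}. This proves the claim.

The orbit of $\one$ therefore contributes at least $p-1$ to the sum $\sum_Y|\av{A_{Y\one}}|^2\le p^2/(p-1)$, and all other objects together contribute less than $3$. The orbits in $\cN$ have size $\gg p$, so $|\av{A_{W\one}}|\ll p^{-1/2}$ for $W\in\cN$.

Let $\ell'=\sum_{W\in\cN}\ell_W[W]$, and let $\fr$ lie above a prime $r\mid M$. Objects $W\in\cL\setminus\cN$ satisfy $\chi_W(X_a)=1$ for all $a$. By Lemma~\ref{rigid}, no $\fr$-block meets both $\cN$ and $\cL\setminus\cN$. So $\ell'$ is the projection of $\ell$ to a union of $\fr$-blocks, and Lemma~\ref{blocks}(2) gives $s_r\ell'=\ell'$. This holds for all $r\mid M$, so $S\ell'=mA\ell'$. The coordinate at $\one$ reads
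\[
\sum_{W\in\cN}\ell_W\,\frac{d_W}m=\sum_{W\in\cN}\ell_W\av{A_{W\one}}.
\]
The right side is rational and is $O(p^{-1/2}\sum_{\cN}\ell_W)$. The average of the conjugates of the left side is $\gg\sum_{\cN}\ell_W$, since each $d_W$ is a totally positive algebraic integer. Hence $\cN$ is empty.

In particular $d_\Phi\in K$, so $\FPdim(X_a)=1$ by \eqref{Xa}, and $X_a$ is invertible. Then each $\sigma_a(d_W)/d_W$ is a real root of unity. So $\sigma_a^2$ fixes all dimensions, that is, $a^2\in H$ for every $a$. This contradicts $e=1$.
\end{proof}

\section{Fusion categories of global dimension $mp$}\label{general}
We can now produce a large integral subcategory of the center.

\begin{lemma}\label{good}
Let $\cC$ be spherical of global dimension $mp$. Then there are $\gg p^2$ objects $Y\in B$ with $d_Y=\FPdim(Y)\in\Z$.
\end{lemma}
\begin{proof}
By Propositions~\ref{largee}, \ref{smalle} and~\ref{notfree}, we have $h\ll1$ and $|B|\gg p^2$. Since $s$ is unitary, there is a set $B'\subseteq B$ of $\gg p^2$ objects $Y$ with $\|d_Y\|\ll1$ and $\|S_{Y\Phi}\|\ll1$.

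Let $a\in H$. Applying $\sigma_a$ to the Verlinde formula gives $N_{XY}^Z=\pm N_{aX,aY}^{aZ}$. So $a$ preserves the fusion rules, and hence the Frobenius--Perron dimensions. As $S_{Y\Phi}=d_\Phi\FPdim(Y)$, we get $\sigma_a(S_{Y\Phi})=\pm S_{aY,\Phi}=\pm S_{Y\Phi}$. Thus $d_Y$, $d_\Phi$ and $S_{Y\Phi}$ are fixed by a subgroup of $\Z_p^\times$ of order $\gg p$.

By Lemma~\ref{cassels}, $d_Y$ and $S_{Y\Phi}$ lie in $K$ for $Y\in B'$. All conjugates of $d_Y$ are congruent to $\delta_Y$, so they are equal by \eqref{small}. Hence $d_Y\in\Z$.

It remains to bound $d_\Phi$. Fix $Y\in B'$. The element $h\av{d_\Phi}$ lies in $O_K$, and $S_{Y\Phi}\equiv d_Yd_\Phi$ by Lemma~\ref{principal}. Therefore
\[
d_Yh\av{d_\Phi}-hS_{Y\Phi}=p\gamma\qquad\text{with }\gamma\in O_K.
\]
Since $\|d_\Phi\|\ll p$, the element $\gamma$ lies in a fixed finite set. But $0<d_\Phi\le1$, and $|d_\Phi^\circ|\ll p^{1/2}$ by \eqref{E2}. So $|\gamma|\ll p^{-1/2}$, which forces $\gamma=0$.

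Thus $\|\av{d_\Phi}\|\ll1$. Total positivity and $h\ll1$ give $\|d_\Phi\|\ll1$, and so $d_\Phi\in K$ by Lemma~\ref{cassels}. Now \eqref{small} gives $S_{Y\Phi}=d_Yd_\Phi$ for all $Y\in B'$, that is, $\FPdim(Y)=d_Y$.
\end{proof}

\begin{proposition}\label{subcategory}
Let $\cC$ be any fusion category of global dimension $mp$. Then $\cZ(\cC)$ contains an integral fusion subcategory $\cQ$ such that $p^2\mid\FPdim(\cQ)$ and all twists of $\cQ$, for its positive spherical structure, have $p$-power order.
\end{proposition}
\begin{proof}
Assume first that $\cC$ is spherical. Let $\cH$ be spanned by the $Y\in\cO$ for which $d_Y=\FPdim(Y)$ is an integer prime to $p$. Such a $d_Y$ divides $m$. For every Galois automorphism $\tau$ and every $Z\in\cO$ we have $|\tau(d_Z)|\le\FPdim(Z)$. So if $Y,Y'\in\cH$ are simple, every simple summand $Z$ of $Y\otimes Y'$ satisfies $\tau(d_Z)=\FPdim(Z)\le d_Yd_{Y'}<p$. Hence $\cH$ is a fusion subcategory.

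Write $\theta'_Y=\theta_Y/\theta_{Y,p}$. Let $\cH_0$ be spanned by the simple $Y\in\cH$ such that $\theta'_Z=\theta'_Y\theta'_W$ for all simple $W\in\cH$ and all simple summands $Z$ of $Y\otimes W$. By associativity, this condition passes to summands of tensor products. So $\cH_0$ is a fusion subcategory.

Let $Y$ be as in Lemma~\ref{good}, and let $W\in\cH$ be simple. The balancing equation and Lemma~\ref{principal} give
\[
\sum_ZN_{YW}^Z\,d_Z\,\frac{\theta'_Z}{\theta'_Y\theta'_W}\equiv S_{YW^*}\equiv d_Yd_W=\sum_ZN_{YW}^Z\,d_Z .
\]
By \eqref{small} the outer terms are equal. Since the $d_Z$ are positive, $Y\in\cH_0$. Thus $\FPdim(\cH_0)\gg p^2$.

On $\cH_0$ the function $\theta'$ is multiplicative, and $(\theta'_Y)^2=\theta'_Y\theta'_{Y^*}=1$. So the objects with $\theta'=1$ span a fusion subcategory $\cQ$ of index at most $2$. The integer $\FPdim(\cQ)$ is $\gg p^2$ and divides $m^2p^2$, so it is divisible by $p^2$.

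In general, let $\tilde\cC=\cC^{\Z_2}$ be the sphericalization of $\cC$, of global dimension $2mp$ \cite[Section 7.21]{EGNO}. Its center contains a Tannakian subcategory $\Rep(\Z_2)$, generated by an object $z$ with $d_z=-1$. The de-equivariantization of the centralizer of $z$ is $\cZ(\cC)$ \cite[Proposition 2.10]{ENO2}. Apply the spherical case to $\tilde\cC$, with $2m$ in place of $m$, and intersect the resulting subcategory with the centralizer of $z$. This divides its dimension by $1$ or $2$. The intersection does not contain $z$, so it maps fully faithfully to $\cZ(\cC)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cQ$ be as in Proposition~\ref{subcategory}. Its twists have odd order, so its M\"uger center is a Tannakian category $\cE=\Rep(G)$. The Frobenius--Perron dimension of a fusion category divides its global dimension \cite[Proposition 8.22]{ENO}. So the centralizer of $\cQ$ in $\cZ(\cC)$ has Frobenius--Perron dimension dividing $m^2$. It contains $\cE$, and therefore $p\nmid|G|$.

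The de-equivariantization $\cP=\cQ_G$ is an integral modular category whose twists have $p$-power order. By the Cauchy theorem \cite[Theorem 3.9]{BNRW}, its dimension is a power of $p$, so it equals $p^2$. The squared dimension of a simple object divides $p^2$ and is less than $p^2$. Hence $\cP$ is pointed.

We may assume that $G$ acts faithfully on the simple objects of $\cP$. Indeed, let $G_0$ be the kernel of this action. The obstruction in $H^2(G_0,\C^\times)$ to making a simple object $G_0$-equivariant is multiplicative in the object, so it vanishes by coprimality. Thus the Sylow $p$-subgroup of the group of invertible objects of $\cP^{G_0}$ spans a copy of $\cP$, on which $G/G_0$ acts faithfully. We replace $\cQ$ by the $G/G_0$-equivariantization of this copy.

Let $\cE'$ be the centralizer of $\cE$ in $\cZ(\cC)$. The category $(\cE')_G$ is non-degenerate and Witt trivial, and it contains the non-degenerate subcategory $\cP$. Hence
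\[
(\cE')_G\cong\cP\boxtimes\cM,
\]
where $\cM$ is non-degenerate, $\FPdim(\cM)$ divides $m^2$, and $\cM^{\mathrm{rev}}$ is Witt equivalent to $\cP$.

Suppose the quadratic form of $\cP$ is anisotropic. Each Witt class has a unique completely anisotropic representative \cite[Theorem 5.13]{DMNO}. So $\cP$ is the category of local modules over a connected \'etale algebra in $\cM^{\mathrm{rev}}$. Then $p^2$ divides $\FPdim(\cM)$, which is false.

Hence the form has an isotropic subgroup of order $p$, and $\cP\cong\cZ(\Vec_{\Z_p}^\omega)$ for some $\omega$. The underlying metric group is either cyclic or a hyperbolic plane. Its orthogonal group, which contains $G$, is accordingly $\Z_2$ or dihedral of order $2(p-1)$. Moreover $\cM$ is Witt trivial, so $\cM\cong\cZ(\cD)$ for a fusion category $\cD$ \cite[Proposition 5.8]{DMNO}.

We have shown that $(\cE')_G\cong\cZ(\Vec^\omega_{\Z_p}\boxtimes\cD)$. By \cite[Theorem 1.3]{ENO2}, this means that $\cC$ is Morita equivalent to a $G$-extension of $\Vec^\omega_{\Z_p}\boxtimes\cD$. Comparing global dimensions gives $\dim(\cD)=m/|G|$.
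\end{proof}

Recall that a fusion category is simple if it has no proper non-trivial fusion subcategory.

\begin{corollary}
Fix an algebraic integer $m$, and let $\cC$ range over the fusion categories of global dimension $mp$, where $p$ is any prime.
\begin{enumerate}
\item The ratio $\FPdim(\cC)/\dim(\cC)$ takes only finitely many values.
\item All but finitely many of these categories contain a non-trivial invertible object. If $m\ne1$, only finitely many of them are simple.
\item Suppose that $m\in\Z$, and that every fusion category whose global dimension is an integer dividing $m$ is solvable. Then all but finitely many of these categories are solvable.
\end{enumerate}
\end{corollary}
\begin{proof}
Each prime $p\le p_0(m)$ contributes finitely many categories \cite{Ostrik}, so let $p>p_0(m)$. The ratio in (1) equals $\FPdim(\cD)/\dim(\cD)$, and $\cD$ belongs to a finite list.

Solvability is preserved by Deligne products, surjective tensor functors, Morita equivalence, and extensions and equivariantizations by solvable groups \cite[Proposition 4.5]{ENO2}. This gives (3). It also shows that the image of $\cQ=\cP^G$ in $\cC$ is solvable. That image is non-trivial because $\cQ$ is not symmetric, so by the same proposition it contains a non-trivial invertible object. If $\cC$ is simple, it is therefore pointed of prime dimension, and $m=1$.
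\end{proof}

For example, by \cite{MSY} the hypothesis of (3) holds when $m$ is a prime other than $5$. Solvable categories are weakly integral, so for $m=2$ the classification in \cite{EGO} applies. We obtain the following counterpart of \cite{Yu2026} without a braiding or spherical structure.

\begin{corollary}
For every sufficiently large prime $p$, a fusion category of global dimension $2p$ is group-theoretical or is a Tambara--Yamagami category of $\Z_p$.
\end{corollary}

\end{document}
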